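\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section} \swapnumbers

\newtheorem{satz}{Satz}[section]
\newtheorem{theorem}[satz]{Theorem}
\newtheorem{proposition}[satz]{Proposition}
\newtheorem{corollary}[satz]{Corollary}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{definition}[satz]{Definition}
\newtheorem{remark}[satz]{Remark}

\begin{document}

\title[Necessary conditions for affine realizations]{A short proof of the necessary conditions for affine realizations of L\'evy term structure models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Tappe's theorem on the volatility of a L\'evy term structure model with an affine realization. It rests on comparing orders of vanishing at zero, and it makes two hypotheses of the theorem superfluous, provided that the driving process has jumps. The result on constant direction volatilities follows as a special case.
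\end{abstract}
\maketitle

\section{Introduction}

In the approach of Heath, Jarrow and Morton \cite{HJM}, the state of a bond market at time $t$ is a forward curve $r_t : \mathbb{R}_+ \to \mathbb{R}$, and the zero coupon bond maturing at $t+x$ has the price
\begin{align*}
P(t,t+x) = \exp \bigg( -\int_0^x r_t(\eta) d\eta \bigg).
\end{align*}
Models of this kind with a driving L\'evy process $X$ were put forward by Eberlein and Raible \cite{Eberlein-Raible}. Under a martingale measure, their forward curves obey the HJMM (Heath--Jarrow--Morton--Musiela) equation
\begin{align}\label{HJMM}
dr_t = \Big( \frac{d}{dx} r_t + \alpha_{\rm HJM}(r_t) \Big) dt + \sigma(r_{t-}) dX_t,
\end{align}
whose drift is computed from the volatility $\sigma$ and the cumulant generating function $\Psi$ of $X$ as
\begin{align}\label{drift}
\alpha_{\rm HJM}(h) = \frac{d}{dx} \Psi(\Sigma(h)), \quad \text{where} \quad \Sigma(h) := -\int_0^{\bullet} \sigma(h)(\eta) d\eta.
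\end{align}
Such a model becomes tractable when it has an affine realization, meaning that $r$ is a deterministic curve plus a process with values in a finite dimensional space $V$.

For a driving Wiener process, realizations are well understood; see \cite{Bj-Sv, Fil-Teich, Tappe-Wiener}. The main theorem of Tappe \cite[Thm.~4.1]{Tappe-Levy} shows that jumps create a new obstruction: the set $\sigma(h_0+V)$ has no interior point relative to any nonzero subspace. Later work characterizes affine realizations of general L\'evy driven equations \cite{Tappe-SPDE}, and studies related finite dimensionality conditions for real-world dynamics \cite{Platen-Tappe}. We know of no proof of the theorem other than the original one. That proof combines tangency conditions for invariant foliations, adapted from \cite{Tappe-Wiener}, with power series in two variables, an appendix on their convergence, and a Vandermonde matrix. It assumes that all sufficiently high moments of the L\'evy measure are nonzero, and that no nonzero element of $V$ vanishes on a neighbourhood of $0$.

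Our aim is a simpler proof, which has three steps.
\begin{itemize}
\item Writing down the equation for the logarithmic bond prices, we see that the functions $\Psi(\Sigma(h))$, $h \in h_0+V$, lie in one finite dimensional space $E$.

\item An open subset of a subspace contains, along with a point, all nearby multiples of this point. So if the theorem failed, $E$ would contain $\Psi(\theta \Lambda)$ for some function $\Lambda \neq 0$ and all $\theta$ close to $1$.

\item Differentiating in $\theta$, we would find $\Lambda^n \Psi^{(n)}(\Lambda) \in E$ for all $n$. This is impossible, since for even $n \geq 4$ the function $z^n \Psi^{(n)}(z)$ has a zero of exact order $n$ at the origin.
\end{itemize}
No series expansion or determinant occurs, and the two assumptions just mentioned are replaced by the mere presence of jumps.

Several ingredients come from earlier work. The conclusion of the first step is \cite[Rem.~4.7]{Tappe-Levy}; we reprove it by a scalar version of the martingale argument in \cite[Thm.~2.11]{Tappe-Wiener}. The positivity of the even moments is already used in \cite[Thm.~7.1]{Tappe-Levy} for volatilities with a constant direction. After our second step one could also finish with the argument given there, which uses the identity theorem for power series and a Vandermonde matrix; the third step avoids both. Differentiation with respect to a dilation parameter is borrowed from the proof of the universal approximation theorem by Leshno, Lin, Pinkus and Schocken \cite{LLPS}; see also \cite[Sec.~3]{Pinkus}.

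Section \ref{sec-model} fixes the model, and Section \ref{sec-foliations} carries out the stochastic part of the argument. The theorem is stated and proved in Section \ref{sec-nec}. Section \ref{sec-example}, which is not needed for the proof, shows by an example that the volatility may well be non-constant on $h_0+V$.

\section{Description of the term structure model}\label{sec-model}

In this section, we recall the framework of \cite{Tappe-Levy}. On a stochastic basis with the usual conditions, let $X$ be a real-valued L\'evy process with mean $b = \mathbb{E}[X_1]$, Gaussian part $c \geq 0$ and L\'evy measure $F$, where $c + F(\mathbb{R}) > 0$. We assume that
\begin{align*}
\Psi(z) = bz + \frac{c}{2} z^2 + \int_{\mathbb{R}} (e^{zy} - 1 - zy) F(dy)
\end{align*}
is finite on a compact interval $K$ with $0 \in {\rm Int}\, K$. By dominated convergence, $\Psi$ is continuous on $K$ and smooth on ${\rm Int}\, K$. We have $\Psi''(0) = {\rm Var}[X_1] > 0$ and, if $F(\mathbb{R}) \neq 0$,
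\begin{align}\label{even}
\Psi^{(n)}(0) = \int_{\mathbb{R}} y^n F(dy) > 0 \quad \text{for all even $n \geq 4$.}
\end{align}

For $\beta > 0$, the Hilbert space $H_{\beta}$ consists of the absolutely continuous functions $h : \mathbb{R}_+ \to \mathbb{R}$ for which
\begin{align*}
\| h \|_{\beta}^2 := |h(0)|^2 + \int_0^{\infty} |h'(x)|^2 e^{\beta x} dx
\end{align*}
is finite, and $H_{\beta}^0$ is the subspace of functions tending to $0$ at infinity. We use two standard facts, see \cite[Sec.~5]{fillnm} or \cite[Thm.~4.1]{Tappe-Wiener}: the norm $\| \cdot \|_{\beta}$ dominates a multiple of the supremum norm, and the shifts $(S_t)_{t \geq 0}$ form a $C_0$-semigroup with generator $A = d/dx$ on the dense domain $\mathcal{D}(A) = \{ h \in H_{\beta} : h' \in H_{\beta} \}$. The linear map
\begin{align*}
T : H_{\beta} \to C(\mathbb{R}_+), \quad Th := -\int_0^{\bullet} h(\eta) d\eta
\end{align*}
is injective, and $h \mapsto Th(x)$ is continuous for every $x$. Note that $Tr_t(x)$ is the logarithm of $P(t,t+x)$.

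Let $0 < \beta < \beta'$. Throughout, the volatility $\sigma : H_{\beta} \to H_{\beta'}^0 \subset H_{\beta}$ is a continuous mapping such that all the functions $\Sigma(h) = T\sigma(h)$ take values in $K$. The drift $\alpha_{\rm HJM} : H_{\beta} \to H_{\beta}$ is given by (\ref{drift}), that is, $T\alpha_{\rm HJM}(h) = -\Psi(\Sigma(h))$. As usual, a \emph{weak solution} of (\ref{HJMM}) is an adapted c\`adl\`ag process $r$ in $H_{\beta}$ which satisfies, for every $\zeta \in \mathcal{D}(A^*)$,
\begin{align*}
\langle \zeta, r_t - r_0 \rangle = \int_0^t \big( \langle A^* \zeta, r_s \rangle + \langle \zeta, \alpha_{\rm HJM}(r_s) \rangle \big) ds + \int_0^t \langle \zeta, \sigma(r_{s-}) \rangle dX_s.
\end{align*}
Fix $x \geq 0$ and let $\zeta$ represent the functional $h \mapsto Th(x)$. For $h \in \mathcal{D}(A)$ we have $\langle \zeta, Ah \rangle = h(0) - h(x)$, which is continuous in $h$. Thus $\zeta \in \mathcal{D}(A^*)$, and every weak solution satisfies
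\begin{align}\label{log-bond}
Tr_t(x) - Tr_0(x) = -\int_0^t G(r_s)(x) ds + \int_0^t \Sigma(r_{s-})(x) dX_s,
\end{align}
where
\begin{align*}
G(h) := h - h(0) + \Psi(\Sigma(h)).
\end{align*}
Both $\Sigma(h)(x)$ and $G(h)(x)$ depend continuously on $h \in H_{\beta}$.

\section{Invariant foliations for the HJMM equation}\label{sec-foliations}

In this section, we extract from (\ref{log-bond}) the only consequence of invariance that we need. Let $V \subset H_{\beta}$ be a subspace of finite dimension. The following notions are those of \cite[Sec.~2]{Tappe-Levy}.

\begin{definition}
An \emph{invariant foliation} generated by $V$ is a family $\mathcal{M}_t = \psi(t) + V$, $t \geq 0$, with $\psi \in C^1(\mathbb{R}_+;H_{\beta})$, such that from any $h \in \mathcal{M}_{t_0}$, $t_0 \geq 0$, there starts a weak solution $r$ of (\ref{HJMM}) with $\mathbb{P}(r_t \in \mathcal{M}_{t_0+t}) = 1$ for each $t \geq 0$. We say that $V$ generates an \emph{affine realization} if every $h_0 \in \mathcal{D}(A)$ lies on the initial leaf $\mathcal{M}_0$ of such a foliation.
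\end{definition}

By a \emph{test functional} we mean a finite linear combination $\ell(f) = \sum_i \xi_i f(x_i)$ of point evaluations.

\begin{lemma}\label{lemma-test}
Let $E$ be a finite dimensional space of real functions on some set. A function $f$ belongs to $E$ as soon as $\ell(f) = 0$ for every test functional $\ell$ vanishing on $E$.
\end{lemma}

\begin{proof}
The point evaluations separate the elements of the finite dimensional space $E + \langle f \rangle$, so they span its dual. If $f \notin E$, this dual contains a functional which vanishes on $E$ but not at $f$.
\end{proof}

\begin{proposition}\label{prop-leaf}
For an invariant foliation generated by $V$, and all $h,h_0 \in \mathcal{M}_0$, we have
\begin{align*}
\Sigma(h) \in T(V) \quad \text{and} \quad G(h) - G(h_0) \in T(V).
\end{align*}
\end{proposition}

\begin{proof}
Let $\ell$ be a test functional vanishing on $T(V)$. The function $\varphi(t) := \ell(T\psi(t))$ is of class $C^1$. Let $r$ be a weak solution which starts from $h$ and stays on the foliation. Then $\ell(Tr_t) = \varphi(t)$ almost surely for each $t$, and by right-continuity for all $t$ simultaneously. With the bounded c\`adl\`ag process $u_s := \ell(\Sigma(r_s))$, equation (\ref{log-bond}) becomes
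\begin{align}\label{scalar}
\varphi(t) - \varphi(0) = -\int_0^t \ell(G(r_s)) ds + \int_0^t u_{s-} dX_s.
\end{align}
Hence the square-integrable martingale $\int_0^{\bullet} u_{s-} d(X_s - bs)$ is continuous and of finite variation, and therefore it vanishes. The It\^o isometry gives $\Psi''(0) \, \mathbb{E} \int_0^t u_s^2 ds = 0$ for all $t$, whence $u \equiv 0$ almost surely by right-continuity. In particular, $\ell(\Sigma(h)) = u_0 = 0$. Taking the right derivative of (\ref{scalar}) at $t = 0$, we also get $\ell(G(h)) = -\varphi'(0)$, a number which does not depend on $h \in \mathcal{M}_0$. Both claims now follow from Lemma \ref{lemma-test}.
\end{proof}

\section{Necessary conditions for affine realizations}\label{sec-nec}

In this section, we work under the following hypotheses:
\begin{itemize}
\item The subspace $V$ generates an affine realization of (\ref{HJMM}).
\item The process $X$ has jumps, that is, $F(\mathbb{R}) \neq 0$.
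\end{itemize}
A function $v \in \mathcal{D}(A^{\infty})$ is \emph{quasi-exponential} when its derivatives $A^n v$, $n \in \mathbb{N}_0$, span a finite dimensional space.

\begin{theorem}\label{thm-main}
Let $h_0 \in \mathcal{D}(A)$ and $W := \langle \sigma(h_0+V) \rangle$. Then:
\begin{enumerate}
\item The volatility maps $H_{\beta}$ into $V$.

\item If $U \subset W$ is a nonzero subspace and $Y \subset \sigma(h_0+V)$ meets $U$, then $Y \cap U$ is not open in $U$.

\item If $\sigma$ takes only one value on $h_0+V$, then every $v \in V$ is quasi-exponential, and $A^n v \in V$ for all $n \in \mathbb{N}_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
These are the three assertions of \cite[Thm.~4.1]{Tappe-Levy}, where they are proved under the conditions
\begin{align}\label{old-1}
&\int_{\mathbb{R}} y^n F(dy) \neq 0 \quad \text{for all sufficiently large $n$,}
\\ \label{old-2} &\lambda|_{[0,\kappa]} \not\equiv 0 \quad \text{for all $\lambda \in V \setminus \{ 0 \}$ and $\kappa > 0$.}
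\end{align}
Since (\ref{old-1}) implies $F(\mathbb{R}) \neq 0$, Theorem \ref{thm-main} contains that result. It also covers symmetric L\'evy measures, which (\ref{old-1}) excludes.
\end{remark}

We first note that the theorem on constant direction volatilities \cite[Thm.~7.1]{Tappe-Levy} no longer needs a separate argument.

\begin{corollary}
Suppose that $\dim \langle \sigma(H_{\beta}) \rangle = 1$. Then $\sigma$ is constant on $h_0+V$ for every $h_0 \in H_{\beta}$, and the conclusion of Theorem \ref{thm-main}(3) holds.
\end{corollary}

\begin{proof}
For $h_0 \in \mathcal{D}(A)$, the set $\sigma(h_0+V)$ is a connected subset of a line through the origin. By Theorem \ref{thm-main}(2) it contains no open interval, so it is a single point, and (3) applies. The identity $\sigma(h_0+v) = \sigma(h_0)$, $v \in V$, extends to all $h_0 \in H_{\beta}$ by continuity.
\end{proof}

We turn to the proof of Theorem \ref{thm-main}. The jumps enter only through the next lemma.

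\begin{lemma}\label{lemma-key}
Let $\Lambda \in C(\mathbb{R}_+)$ satisfy $\Lambda(0) = 0$ and $\Lambda \not\equiv 0$. Let $J$ be an open interval containing $1$ such that $\theta \Lambda$ has values in $K$ for all $\theta \in J$. Then no finite dimensional space $E$ contains all the functions $\Psi(\theta \Lambda)$, $\theta \in J$.
\end{lemma}

\begin{proof}
Suppose that $E$ is such a space. As $J$ contains a number larger than $1$, the values of $\Lambda$ lie in ${\rm Int}\, K$. If a test functional $\ell$ vanishes on $E$, then the finite sum $\ell(\Psi(\theta \Lambda))$ is zero for $\theta \in J$. Differentiating $n$ times at $\theta = 1$ and using Lemma \ref{lemma-test}, we obtain
\begin{align*}
\Lambda^n \Psi^{(n)}(\Lambda) \in E \quad \text{for all $n \in \mathbb{N}$.}
\end{align*}
In particular, the functions with $n = 4,6,8,\ldots$ are linearly dependent. So there are an even number $m \geq 4$ and coefficients with $\xi_m \neq 0$ such that
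\begin{align*}
\sum_{n=m}^{N} \xi_n z^n \Psi^{(n)}(z) = 0 \quad \text{for all $z \in \Lambda(\mathbb{R}_+)$.}
\end{align*}
The set $\Lambda(\mathbb{R}_+)$ is a nondegenerate interval containing $0$. Dividing by $z^m$ and letting $z \to 0$ yields $\xi_m \Psi^{(m)}(0) = 0$, contrary to (\ref{even}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(1) For $h \in \mathcal{D}(A)$, Proposition \ref{prop-leaf} gives $T\sigma(h) \in T(V)$, and hence $\sigma(h) \in V$. This extends to $H_{\beta}$, because $\mathcal{D}(A)$ is dense, $\sigma$ is continuous and $V$ is closed.

For the other two parts we apply Proposition \ref{prop-leaf} to the leaf $h_0+V$, which gives
\begin{align}\label{relation}
v - v(0) + \Psi(\Sigma(h_0+v)) - \Psi(\Sigma(h_0)) \in T(V) \quad \text{for all $v \in V$.}
\end{align}

(2) By (\ref{relation}), the finite dimensional space
\begin{align*}
E := T(V) + V + \langle 1, \Psi(\Sigma(h_0)) \rangle
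\end{align*}
contains $\Psi(T\lambda)$ for every $\lambda \in \sigma(h_0+V)$. If the nonempty set $Y \cap U$ were open in $U$, it would contain some $\lambda \neq 0$, and with it $\theta \lambda$ for all $\theta$ near $1$. This contradicts Lemma \ref{lemma-key} with $\Lambda = T\lambda$.

(3) Here the two terms with $\Psi$ in (\ref{relation}) cancel. For each $v \in V$ we thus have $v - v(0) = Tw$ with some $w \in V$, so that $v' = -w \in V$. Consequently $V \subset \mathcal{D}(A)$ and $A(V) \subset V$, and the claim follows by iteration.
\end{proof}

\begin{remark}\label{remark-segments}
The proof in \cite{Tappe-Levy} deals with segments which need not point towards the origin. Under (\ref{old-2}), our argument excludes these as well. Indeed, suppose that $\lambda_0 + \theta \lambda \in \sigma(h_0+V)$ for all $\theta$ near $0$, where $\lambda \neq 0$; then $\lambda \in V$ by (1). Put $\Lambda_0 := T\lambda_0$ and $\Lambda := T\lambda$, and restrict all functions to an interval $[0,\kappa]$ on which $\Lambda_0$ has values in ${\rm Int}\, K$. Differentiation at $\theta = 0$ shows that $\Lambda^n \Psi^{(n)}(\Lambda_0) \in E$ for all $n$. By (\ref{old-2}) there are points $x_k \to 0$ with $\Lambda(x_k) \neq 0$. Dividing a linear relation by $\Lambda^m$ and passing to the limit along $(x_k)$, we reach the same contradiction to (\ref{even}).
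\end{remark}

\section{A volatility which varies along the leaves}\label{sec-example}

In this section, we show that the second assertion of Theorem \ref{thm-main} cannot be improved to the constancy of $\sigma$ on $h_0+V$, even under (\ref{old-1}) and (\ref{old-2}). Let $X$ be the inverse Gaussian subordinator with
\begin{align*}
F(dy) = (2\pi y^3)^{-1/2} e^{-y/2} dy \quad \text{on $(0,\infty)$,} \qquad \Psi(z) = 1 - \sqrt{1-2z},
\end{align*}
and let $K = [-\frac{1}{4},\frac{1}{4}]$. For some $\gamma > \beta'/2$ we set
\begin{align*}
V := \langle e^{-\gamma \bullet}, e^{-2\gamma \bullet} \rangle, \quad g := 1 - e^{-\gamma \bullet}, \quad \Phi(h) := \min \{ \max \{ h(0),0 \}, \tfrac{1}{4} \}.
\end{align*}

\begin{proposition}
For the volatility $\sigma(h) := -\Phi(h) g' + \Phi(h)^2 g g'$, the space $V$ generates an affine realization of (\ref{HJMM}), and each set $\sigma(h_0+V)$ is an arc of a parabola.
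\end{proposition}

\begin{proof}
The function $\Sigma(h) = \Phi(h) g - \frac{1}{2} \Phi(h)^2 g^2$ has values in $K$ and satisfies $1 - 2\Sigma(h) = (1 - \Phi(h) g)^2$. Hence $\Psi(\Sigma(h)) = \Phi(h) g$ and $\alpha_{\rm HJM}(h) = \Phi(h) g'$. Since $g'$ and $gg'$ form a basis of $V$, both $\sigma$ and $\alpha_{\rm HJM}$ are Lipschitz mappings into $V$. Moreover, $A(V) \subset V$. For $h_0 \in \mathcal{D}(A)$ and $t_0 \geq 0$, the equation
\begin{align*}
dZ_t = \big( AZ_t + \alpha_{\rm HJM}(S_{t_0+t} h_0 + Z_t) \big) dt + \sigma(S_{t_0+t} h_0 + Z_{t-}) dX_t
\end{align*}
is therefore a stochastic differential equation in $V$ with Lipschitz coefficients, which has a solution for every starting point. The process $r_t := S_{t_0+t} h_0 + Z_t$ solves (\ref{HJMM}), so the foliation $\mathcal{M}_t := S_t h_0 + V$ is invariant. Finally, $\Phi$ maps $h_0+V$ onto $[0,\frac{1}{4}]$, whence $\sigma(h_0+V) = \{ -\theta g' + \theta^2 gg' : 0 \leq \theta \leq \frac{1}{4} \}$.
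\end{proof}

\end{document}
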